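\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{{\rm P}}
\newcommand{\LL}{\mathscr L}
\newcommand{\NN}{\mathscr N}
\newcommand{\KK}{\mathscr K}
\newcommand{\WW}{\mathscr W}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}

\title{On the Uniqueness of Bifurcating Time-Periodic Flow\\ of a Navier--Stokes Liquid past a Cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
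Galdi proved that a family of time-periodic solutions branches off a plane steady flow past a cylinder when a pair of simple eigenvalues crosses the imaginary axis. His proof that no other periodic solutions branch off assumes that their frequencies stay away from zero. We remove this assumption. We also show that, unless the Reynolds number is constant along the family, uniqueness holds in a much larger class. Every solution that exists for all times, vanishes at spatial infinity, and is close to the steady flow in the maximum norm is steady, belongs to the family, or connects these two states. Neither periodicity nor a rate of spatial decay is assumed. The main tool is a pointwise estimate, uniform in time, for the linearization at a large, scale-critical wake.
\end{abstract}

\section{Introduction}
A viscous liquid streaming past a fixed cylinder moves steadily as long as the Reynolds number $\lambda$ is low. Beyond a critical value $\lambda_0$ the wake oscillates, and it does so with one well-defined frequency. The objective of this paper is to show that, under the usual spectral hypotheses, no other oscillation branches off at $\lambda_0$.

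With $\Omega\subset\R^2$ the exterior of the cross-section and $e_1$ the direction of the stream, the equations are
\begin{equation}\label{NS}
\begin{gathered}
\partial_tV+\lambda(e_1+V)\cdot\nabla V=\Delta V-\nabla p,\quad \Div V=0\quad\text{in }\Omega\times\R,\\
V=-e_1\ \text{ on }\partial\Omega\times\R,\qquad \lim_{|x|\to\infty}\ \sup_{t\in\R}|V(x,t)|=0 .
\end{gathered}
\end{equation}
Let $u_0$ be a steady solution at $\lambda=\lambda_0>0$, and let $\LL_0$ be the linearization at $u_0$.

In bounded domains, time-periodic bifurcation was established by Iudovich \cite{Yu}, Joseph and Sattinger \cite{JS}, and Iooss \cite{Io}. There the center manifold theorem describes all solutions that remain near the steady state. For flow past a body that theorem is not available, because $0$ lies in the essential spectrum of $\LL_0$. Bifurcating solutions were nevertheless constructed in three dimensions by Babenko \cite{Ba} and Sazonov \cite{Sa}; see also \cite{G3}.

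The plane problem was solved by Galdi \cite{G}. Under the hypotheses (H1)--(H3) recalled in Section 2, he obtains an analytic family of periodic solutions whose frequencies tend to $\omega_0$, where $\pm i\omega_0$ are the critical eigenvalues. The family is unique among small solutions with frequency near $\omega_0$ \cite[Theorem 4.1]{G}. To reach other frequencies, \cite[Theorem 5.1]{G} makes a further assumption, supported there by numerical evidence:
\begin{equation}\tag{H4}
\text{along every bifurcating sequence the frequencies are bounded away from }0 .
\end{equation}
Unlike the other hypotheses, (H4) concerns the unknown solutions of the nonlinear problem.

Low frequencies are delicate in the plane for a specific reason. At distance $X$ downstream, the wake of $u_0$ has width $X^{1/2}$ and velocity of order $X^{-1/2}$, so its local Reynolds number does not tend to zero. An oscillation of frequency $\omega$ survives up to $X\sim\omega^{-2}$. As $\omega\to0$, its interaction with the wake is therefore neither small nor compact. The same criticality appears in the stability problem, which Maekawa \cite{Ma} treated at small Reynolds number. At a bifurcation point no such smallness is available.

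We prove two results. The first is that \emph{(H4) can be dropped} (Theorem \ref{T1}). Every nontrivial periodic solution that is small in the norms of \cite{G} belongs to Galdi's family, whatever its period. Even without (H3), the minimal periods of bifurcating solutions tend to $2\pi/\omega_0$.

The norms of \cite{G} become very restrictive for long periods. Our second result (Theorem \ref{T2}) replaces them with the \emph{maximum norm}, and dispenses with periodicity. Suppose that $\lambda$ is not constant along the family; degeneracy of any finite order is allowed. Then every solution of \eqref{NS} with $\sup|V-u_0|+|\lambda-\lambda_0|$ small is the steady flow, a member of the family, or an orbit connecting the two. If $\lambda$ is constant along the family, our result in the maximum norm is only partial; see Remark \ref{Rvert}.

The plan of the paper is as follows. Section 2 collects notation and known results. In Section 3 we estimate the linearized equations in the far field. We argue by rescaling and a Liouville theorem, a method used for other Navier--Stokes problems in \cite{KNSS,AG}. Here the rescaled wake is a parallel flow, and the linearization at a parallel flow has a triangular structure that makes its size irrelevant. In Section 4 we show that closeness to $u_0$ in the maximum norm implies closeness with the critical rate of decay. Section 5 gives the linear estimate up to the boundary, with weights that grow almost linearly in time. In Section 6 these weights yield an amplitude equation with a memory term, from which both theorems follow.

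\section{Notation and Known Results}
The set $\Omega$ is the complement of the closure of a bounded, simply connected $C^2$ domain containing the origin. We write $B_r(x)$ for discs, $B_r=B_r(0)$ and $\Omega_r=\Omega\cap B_r$, and we fix $R_*$ with $\partial\Omega\subset B_{R_*}$. We put $u\odot v=u\otimes v+v\otimes u$, $\jb x=1+|x|$, and
\[
d(x)=|x_2|+\max\{-x_1,0\}+\jb x^{1/2}.
\]
Thus $\jb x^{1/2}\le d\lesssim\jb x$, and $1/d\in L^p$ for $p>3$. Here $\lesssim$ denotes an inequality up to a constant factor.

The closure in $L^p(\Omega)$ of the solenoidal $C_0^\infty$ fields is $H_p$, with $H=H_2$. The Helmholtz projection is $\PP$, and $Z^{2,2}=W^{2,2}\cap W_0^{1,2}\cap H$. Fix $q\in(1,6/5)$. As in \cite{G}, $X^{2,q}$ is the space with norm
\[
\|u_2\|_{\frac{2q}{2-q}}+\|\nabla u_2\|_q+\|u\|_{\frac{3q}{3-2q}}+\|\nabla u\|_{\frac{3q}{3-q}}+\|\partial_1u\|_q+\|D^2u\|_q ,
\]
and $X_0^{2,q}$ consists of its solenoidal elements with zero trace. For a $2\pi$-periodic function $f(\theta)$ we denote the mean by $\bar f$ and set $\tilde f=f-\bar f$. The space $\WW$ consists of the $2\pi$-periodic elements of $W^{1,2}(0,2\pi;H)\cap L^2(0,2\pi;Z^{2,2})$ with zero mean.

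Let $u_0\in X^{2,q}$ be a steady solution of \eqref{NS} at $\lambda_0$. For a steady solution $u_\lambda$ at $\lambda$ we set
\[
\LL v=\PP\big[\Delta v-\lambda\partial_1v-\lambda\Div(u_\lambda\odot v)\big],\qquad \NN(v)=-\lambda\PP\Div(v\otimes v).
\]
The operator $\LL_0$ corresponds to $(\lambda_0,u_0)$. The hypotheses of \cite[Theorem 5.1]{G}, other than (H4), are the following.\footnote{Results of \cite{G} are numbered as in the arXiv version. Our axes are rotated by $\pi$ with respect to those of \cite{G}.}
\begin{itemize}
\item[(H1)] $\LL_0$ is injective on $X_0^{2,q}$.
\item[(H2)] The only nonzero imaginary eigenvalues of $\LL_0$ in $H_\C$, with domain $Z^{2,2}_\C$, are $\pm i\omega_0$, where $\omega_0>0$. They are algebraically simple.
\item[(H3)] The eigenvalue $\mu(\lambda)$ of $\LL$ that continues $i\omega_0$ satisfies $\re\mu'(\lambda_0)\ne0$.
\end{itemize}

\begin{proposition}[{\cite[Sections 3 and 4]{G}}]\label{Pknown}\
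\begin{itemize}
\item[(a)] $X^{2,q}\subset L^6\cap L^\infty$. Its elements tend to $0$ at infinity and have gradients in $L^2\cap L^{2q/(2-q)}$. The map $(u,v)\mapsto u\cdot\nabla v$ is continuous from $X^{2,q}\times X^{2,q}$ to $L^q$, and from $X^{2,q}\times\WW$, $\WW\times X^{2,q}$ and $\WW\times\WW$ to $L^2(\Omega\times(0,2\pi))$. Its mean is continuous from $\WW\times\WW$ to $L^q\cap L^2$.
\item[(b)] Under (H1), $\LL_0:X_0^{2,q}\to H_q$ is an isomorphism, and $u_0$ lies on an analytic branch of steady solutions $u_\lambda\in X^{2,q}$.
\item[(c)] The nonzero imaginary points of the spectrum of $\LL_0$ in $H_\C$ are isolated eigenvalues of finite multiplicity. The operator $\omega_0\partial_\theta-\LL_0$ is Fredholm of index $0$ from $\WW$ to the zero-mean subspace of $L^2(0,2\pi;H)$.
\item[(d)] Under (H1)--(H3) there is an analytic family $(v,\omega,\lambda)(\varepsilon)\in(X_0^{2,q}\oplus\WW)\times\R^2$ of solutions to
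\begin{equation}\label{per}
\omega\,\partial_\theta v=\LL v+\NN(v),
\end{equation}
equal to $(0,\omega_0,\lambda_0)$ at $\varepsilon=0$ and non-steady for $\varepsilon\neq0$. Up to a phase shift, it contains every solution near $(0,\omega_0,\lambda_0)$ with $v\ne0$.
\end{itemize}
\end{proposition}
We call the family in (d) the \emph{Hopf family}. From now on (H1) is assumed and $\lambda$ is close to $\lambda_0$.

A \emph{solution} of $\partial_tv-\LL v=\PP\Div F$ is a bounded, continuous, solenoidal field on $\overline\Omega\times\R$ that vanishes on $\partial\Omega$ and satisfies the equation when tested with fields of $Z^{2,2}$ of bounded support, all derivatives being put on the test function. An \emph{entire solution} of \eqref{NS} is a field $V=u_\lambda+v$, where $v$ solves $\partial_tv=\LL v+\NN(v)$ in this sense and tends to $0$ as $|x|\to\infty$, uniformly in $t$.

We use two standard regularity facts.
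\begin{itemize}
\item[(R)] The $x$-derivatives of a bounded Navier--Stokes solution in a space-time cylinder are bounded in smaller cylinders, in terms of its maximum norm only. This is Serrin's bootstrap on the vorticity \cite{Se}. For linearized systems whose coefficients have bounded $x$-derivatives, the same argument gives bounds that are linear in the maximum norm of the solution and in the $C^k_x$ norms of the force.
\item[(S)] Let $2<p<\infty$, and let $v\in L^\infty(-2,0;H_p)$ solve the Stokes problem in $\Omega$ with force $f+\Div F$. Then a H\"older norm of $v$ on $\overline\Omega\times[-1,0]$ is bounded by $C(\|v(-2)\|_p+\sup_t\|(f,F)\|_p)$. Indeed, the Stokes semigroup is analytic in $H_p$ \cite{FS}. Hence $\|e^{t\PP\Delta}\PP\Div F\|_{W^{\sigma,p}}\lesssim t^{-(1+\sigma)/2}\|F\|_p$ for $t\le2$, and one takes $2/p<\sigma<1$.
\end{itemize}

\section{Analysis of the Linearized Equations in the Far Field}
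The change of variables $(x,t)\mapsto(\lambda x,\lambda^2t)$ reduces $\lambda$ to $1$, and alters the weights below by bounded factors. We therefore take $\lambda=1$ in this section.

Let $\Gamma$ be the heat kernel, and let $E=\Gamma I+\nabla^2\Theta$, with $-\Delta\Theta=\Gamma$, be the fundamental solution of the Stokes system. It satisfies $|\nabla^jE(x,\tau)|\lesssim(|x|+\sqrt\tau)^{-2-j}$. Put
\[
x^\tau=x-\tau e_1,\quad \varrho(\tau,x)=|x^\tau|+\sqrt\tau,\quad
(\KK F)_i(x,t)=\int_0^\infty\!\!\int_{\R^2}\partial_kE_{ij}(x^\tau-y,\tau)F_{jk}(y,t-\tau)\,dy\,d\tau .
\]
For $|x|\ge1$ we have $\varrho(\tau,x)\gtrsim d(x)+|\tau-\max\{x_1,0\}|$, and for $|x|\le1$ we have $\varrho\gtrsim|x|+\sqrt\tau$. Hence
\begin{equation}\label{rho}
\int_0^\infty\varrho^{-j}d\tau\lesssim d(x)^{1-j}\quad(|x|\ge1,\ j>1),\qquad \int_0^\infty\varrho^{-3}d\tau\lesssim|x|^{-1}\quad(|x|\le1).
\end{equation}
Fix $\alpha\in[0,1)$. We use the weights and norms
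\begin{equation}\label{m}
m(x,t)=\frac{(\ell+|t|+|x|)^\alpha}{d(x)}+c\quad(\ell\ge1,\ c\ge0),\qquad \|v\|_{m,S}=\sup_{S\times\R}\frac{|v|}{m}.
\end{equation}
Constants may depend on $\alpha$, but never on $\ell$ or $c$.

\begin{lemma}\label{Lker}
Let $k(\tau,x)=(\tau^{-1/2}+\jb{x^\tau}^{-1/2})/(d(x^\tau)+\sqrt\tau)$. Then
\[
\int_{\R^2}\varrho(\tau,x-y)^{-3}\,\frac{m(y,t-\tau)}{d(y)}\,dy\lesssim m(x,t)\,k(\tau,x),\qquad \int_0^\infty k(\tau,x)\,d\tau\lesssim\frac{\jb x^{1/2}}{d(x)} .
\]
In particular, $|F|\le m/d$ implies $|\KK F|\lesssim m\jb x^{1/2}/d\le m$.
\end{lemma}
\begin{proof}
The function $d$ is comparable with $d(x)$ on $B_{d(x)/4}(x)$, and $\int d^{-2}dy_2\lesssim\jb{y_1}^{-1/2}$. Using the first fact for $r\le d(x)/4$ and the second for larger $r$, we get
\begin{equation}\label{ball}
\int_{B_r(x)}d^{-2}\lesssim r\,(r+\jb x)^{-1/2}\qquad(x\in\R^2,\ r>0).
\end{equation}
Put $\sigma=d(x^\tau)+\sqrt\tau$. We always have $\sigma\gtrsim d(x)$, and $\sigma\gtrsim\tau$ if $\tau\ge2\jb x$. Thus
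$d(x)(1+\tau/\jb x)\lesssim\sigma\lesssim\jb x+\tau$.

The integral of $\varrho(\tau,x-y)^{-3}d(y)^{-2}$ over $B_{\sigma/8}(x^\tau)$ is $O(\tau^{-1/2}\sigma^{-2})$ if $\sqrt\tau\le d(x^\tau)$. Otherwise it is $O(\jb{x^\tau}^{-1/2}\sigma^{-2})$, by \eqref{ball}. Over a dyadic annulus of radius $r\gtrsim\sigma$ about $x^\tau$ it is $O(\jb{x^\tau}^{-1/2}r^{-2})$. Moreover
\[
\ell+|t-\tau|+|y|\le(\ell+|t|+|x|)\big(1+(2\tau+|y-x^\tau|)/\jb x\big).
\]
Summing, we find that the first term of $m$ contributes at most $C(\ell+|t|+|x|)^\alpha(1+\tau/\jb x)^\alpha k/\sigma$, which is $O(mk)$. For the constant term, the Schwarz inequality and the bound just proved, with $\alpha=0$, give $\int\varrho^{-3}d^{-1}\lesssim(\tau^{-1/2}k/\sigma)^{1/2}\le k$. To integrate $k$, use $\sigma\gtrsim d(x)$ for $\tau\le2\jb x$, and $k\lesssim\tau^{-3/2}$ beyond.
\end{proof}

Let $a\ge1$, let $\mathcal A=\{a<|x|<2a\}$, and let $\chi$ be a cut-off equal to $0$ in $B_a$ and to $1$ outside $B_{2a}$. We consider
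\begin{equation}\label{Os}
\partial_tv+\partial_1v-\Delta v+\nabla p=\Div F,\quad\Div v=0\qquad\text{in }\{|x|>a/2\}\times\R .
\end{equation}
It is understood that $F$ is bounded, and that $v$ is bounded, continuous, and has zero flux through $\partial B_a$.

\begin{lemma}\label{Lrep}
Let $v$ solve \eqref{Os} and let $|x|\ge4a$. Suppose that $\KK(\chi F)(x,t)$ converges absolutely and that
\begin{equation}\label{past}
\lim_{\tau\to\infty}\ \sup_t\int_{|y|>a}\varrho(\tau,x-y)^{-2}|v(y,t)|\,dy=0 .
\end{equation}
Then
\[
v(x,t)=\KK(\chi F)(x,t)+\int_{\mathcal A}k_0(x,y)v(y,t)\,dy+\int_0^\infty\!\!\int_{\mathcal A}k_1(\tau,x,y)\,(v,F)(y,t-\tau)\,dy\,d\tau ,
\]
where $|k_0|\le C_a|x|^{-2}$ and $|\partial_\tau^jk_1|\le C_{a,j}\,\varrho(\tau,x)^{-2-j}$.
\end{lemma}
\begin{proof}
Write $E(x^\tau-y,\tau)e_i=\nabla_y^\perp\psi(y,\tau)$, where $\pm\psi$ is a first derivative of $\Theta$. Test \eqref{Os} at time $t-\tau$, for $\epsilon<\tau<\tau_0$, with $\nabla^\perp[\chi(\psi-\psi(0,\tau))]$. This is legitimate, since cutting off $\psi=O(1/|y|)$ at $|y|\sim L$ causes errors that vanish as $L\to\infty$.

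Outside $B_{2a}$ the test field solves the adjoint equation. On $\mathcal A$, it and its $y$-derivatives are $O(\varrho(\tau,x)^{-2})$, and each $\tau$-derivative gains a factor $\varrho^{-1}$. This gives $\KK(\chi F)$ and the term with $k_1$. The term at $\tau_0$ tends to $0$ by \eqref{past}. In the term at $\epsilon$, write $Ee_i=\Gamma e_i+\nabla\partial_i\Theta$ and integrate the gradient by parts. As the flux is zero, we may subtract from $\partial_i\Theta$ its value at $y=0$. The limit $\epsilon\to0$ gives $v_i(x,t)$ and the term with $k_0$.
\end{proof}

By H\"older's inequality, \eqref{past} holds if $v\in L^\infty(\R;L^p)$ for some $p<\infty$. The integral $\KK(\chi F)$ converges absolutely if $|F|\lesssim1/d$, by Lemma \ref{Lker}, or if $\sup_t|F|\in L^2$, by \eqref{rho}. We call the two integrals over $\mathcal A$ the \emph{local terms}. Since $\alpha<1$, they are $O(m)$ whenever $c=0$ and $|v|+|F|\le m$ on $\mathcal A\times\R$.

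\begin{lemma}\label{Lu0}
$|u_0|\lesssim1/d$.
\end{lemma}
\begin{proof}
By \cite[Theorem XII.8.1]{GB}, a steady solution with finite Dirichlet integral that tends uniformly to $0$ equals the Oseen tensor $\int_0^\infty E(x^\tau,\tau)d\tau$ applied to a constant vector, up to $O(|x|^{-1+\epsilon})$ for any $\epsilon>0$. So $|u_0|\lesssim1/d+\jb x^{-7/8}$, which suffices where $d\le\jb x^{7/8}$. It also gives $|u_0\otimes u_0|\lesssim\jb x^{1/4}d^{-2}$. Lemmas \ref{Lker} and \ref{Lrep}, with $\alpha=1/4$ and $t=0$, then yield $|u_0|\lesssim1/d+\jb x^{3/4}d^{-2}$. This suffices elsewhere.
\end{proof}

The next result is the key estimate of the paper. The constant $C_0$ in it is arbitrary.

\begin{proposition}\label{Pwake}
Given $C_0$ and $\alpha$, there are $a_0$ and $C$ with the following property. Let $U$ be a steady solenoidal field in $\{|x|>a_0/2\}$ with $|U|\le C_0/d$. For $a\ge a_0$ and $R\le\infty$, let $S=\{a\le|x|\le4R,\ x_1\le R\}$. Then every measurable $v$ with $\|v\|_{m,S}<\infty$ satisfies
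\[
\|v\|_{m,S}\le C\,\|v+\KK(1_S\,U\odot v)\|_{m,S}.
\]
\end{proposition}
\begin{proof}
Otherwise there are $a_n\to\infty$, $U_n$, $S_n$, $m_n$ and $v_n$ for which the norm on the left is $1$ and the norm on the right tends to $0$. Extend $v_n$ by zero, and choose $(x_n,t_n)$ with $|v_n|\ge m_n/2$ there. Lemma \ref{Lker} gives $d(x_n)\lesssim\jb{x_n}^{1/2}$. Hence $x_n=(X,O(\sqrt X))$ with $X=X_n\to\infty$.

\emph{The limit problem.} Introduce the variables and functions
\[
x=Xse_1+\sqrt X\,\xi,\quad t=t_n+X(s-1),\qquad W_n=\sqrt X\,U_n,\quad \hat v_n=v_n/m_n(x_n,t_n),
\]
and put $\delta=|\xi_2|+\sqrt s$. On each compact subset of $\R^2\times(0,1)$ we eventually have $|W_n|\le C/\delta$ and $|\hat v_n|\le C(1+1/\delta)$, with $C$ independent of the subset. Along a subsequence, $a_n/X\to s_0\in[0,1]$, while $W_n\to W$ and $W_n\odot\hat v_n\to F$ locally weakly-$*$.

Since $U_n$ is steady, $\partial_{\xi_1}W_n=X^{-1/2}\partial_sW_n$. So $W$ does not depend on $\xi_1$. Being solenoidal and $O(1/\delta)$, it has the form $W=w(\xi_2,s)e_1$.

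Consider the integral $\KK(U_n\odot v_n)/m_n$ at a point with $x_1\sim X$ and $|x_2|\lesssim\sqrt X$. By the formula for $k$, the ranges $\tau<\epsilon X$ and $\tau>x_1-\epsilon X$ contribute $O(\sqrt\epsilon)+o(1)$. In the remaining range, \eqref{ball} and the Schwarz inequality bound the mean of $m_n/d$ over $B_r(x^\tau)$, $r\ge\sqrt X$, by $C_\epsilon X^{-1/2}m_n(x,t)$. So the region $|y-x^\tau|>M\sqrt X$ contributes at most $C_\epsilon/M$. What is left is a compact set in the variables $(\xi,s)$, on which the kernel is smooth.

It follows that the rescaled integrals converge to $\int_0^s\nabla E(s-s')*F(s')\,ds'$. This holds at every point with $s<1$, and along a subsequence of the points $(x_n,t_n)$. The rescaled sets $S_n$ exhaust $\{s_0<s<1\}$, and $F=0$ for $s<s_0$. Thus $\hat v_n$ converges almost everywhere to some $v$. Consequently $F=W\odot v$, and
\begin{equation}\label{shear}
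v(s)=-\int_0^s\nabla E(s-s')*(W\odot v)(s')\,ds',\qquad |v|\lesssim1+1/\delta .
\end{equation}
Convergence at $(x_n,t_n)$ shows that $F\neq0$. We now prove that $v=0$, which is a contradiction.

\emph{The Liouville theorem.} Problem \eqref{shear} is invariant under convolution in $\xi_1$. We may therefore assume that $v$ has bounded spectrum in $\xi_1$, so that $\sup_{\xi_1}|\partial_1v|\lesssim\sup_{\xi_1}|v|$. We have $(W\odot v)_{22}=0$ and $\partial_2E_{i1}=\delta_{i1}\partial_2\Gamma+\partial_1\partial_2\partial_i\Theta$. Hence
\[
v(s)=-e_1\int_0^s\partial_2\Gamma(s-s')*(wv_2)\,ds'+\mathcal I(s),\qquad \mathcal I(s)=\int_0^s\mathcal E(s-s')*(w\,\partial_1v)\,ds',
\]
with $|\mathcal E(\xi,s)|\lesssim(|\xi|+\sqrt s)^{-2}$. The function $\int|\mathcal E|\,d\xi_1$ has norm $O(s^{-1/4})$ in $L^2(d\xi_2)$, so
\[
|\mathcal I(s)|\lesssim\int_0^s(s-s')^{-1/4}\,\big\|w\sup\nolimits_{\xi_1}|v|\big\|_{L^2(d\xi_2)}\,ds' .
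\]
The norm here is $O(s'^{-3/4})$, so $\mathcal I$ is bounded. Since $v_2=\mathcal I_2$ and $\int_0^s(s-s')^{-1/2}s'^{-1/2}ds'=\pi$, we obtain
\[
n(s):=\sup_{\R^2\times(0,s)}|v|\lesssim\sup_{\R^2\times(0,s)}|\mathcal I|<\infty .
\]
The norm above is now $O(s'^{-1/4}n(s'))$. If $v=0$ up to a time $s_1\ge0$, it follows that $n(s)\lesssim(s-s_1)^{1/2}n(s)$. Starting from $s_1=0$, we get $v=0$ in finitely many steps.
\end{proof}

\begin{corollary}\label{Cfar}
Let $U$ be as in Proposition \ref{Pwake}, let $a\ge a_0$, and let $c=0$. Suppose that $v\in L^\infty(\R;L^p)$, $p<\infty$, solves \eqref{Os} with right-hand side $\Div(F-U\odot v)$, where $|F|\lesssim d^{-2}$. Then
\[
\|v\|_{m,\{|x|\ge a\}}\le C_a\big(\|dF\|_{m,\{|x|\ge a\}}+\|v\|_{m,\{a\le|x|\le4a\}}\big).
\]
\end{corollary}
\begin{proof}
Let $S=\{|x|\ge4a\}$. By Lemmas \ref{Lker} and \ref{Lrep}, the right-hand side bounds $\|v+\KK(1_SU\odot v)\|_{m,S}$. As $v$ is bounded, Proposition \ref{Pwake} applies with the weight $m+c'$ for every $c'>0$. Let $c'\to0$.
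\end{proof}

Solutions without low frequencies have no wake.

\begin{lemma}\label{Losc}
For each $\sigma_0>0$ there is $\kappa_0>0$ with the following property. Let $v$ and $F$ satisfy the assumptions of Lemma \ref{Lrep} for all $|x|\ge4a$, and let their Fourier transforms in $t$ vanish on $(-\sigma_0,\sigma_0)$. Suppose that $|v|\le M$ and
\[
|F(x,t)|\le M\jb x^{-2}+\kappa_0\sup_{B_1(x)\times\R}|v|\qquad(|x|\ge a\ge2).
\]
Then $|v|\le C(a,\sigma_0)M\jb x^{-2}$.
\end{lemma}
\begin{proof}
By Bohr's inequality, a bounded function of $t$ with this spectral gap has primitives of each order bounded by a multiple of its maximum. In Lemma \ref{Lrep}, integrate by parts four times in $\tau$, both in the term with $k_1$ and in the part $|x-y|\ge1$ of $\KK$. By \eqref{rho},
\[
|v(x,t)|\le C(a,\sigma_0)M\jb x^{-2}+C(\sigma_0)\int_{|y|>a}|x-y|^{-1}\jb{x-y}^{-2}\sup_t|F(y,t)|\,dy .
\]
This convolution is bounded in the maximum norm with weight $\jb x^{-2}+c$, uniformly in $c>0$. Absorb the term with $\kappa_0$ and let $c\to0$.
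\end{proof}

\section{Spatial Decay of Entire Solutions}
We now show that the maximum norm controls the critical norm. Until Corollary \ref{Ctrap} we keep $\lambda=1$ and write $U(x)=u_0(x/\lambda_0)$. Fix $a\ge a_0$, with $a_0$ corresponding to $U$ and $\alpha=0$, so large that the body lies in $B_{a/4}$ and $|U|\le1/8$ for $|x|>a/2$.

Let $V$ be a continuous Navier--Stokes solution in $\{|x|>a/2\}\times\R$ with zero flux, tending to $0$ at infinity uniformly in $t$, and such that $|V-U|\le\rho\le1/8$. Put $v=V-U$. Constants do not depend on $V$.

By (R) and interpolation, the vorticity $\zeta=\curl V$ is bounded for $|x|\ge a$ and tends to $0$ at infinity uniformly in $t$. It solves $\partial_t\zeta+(e_1+V)\cdot\nabla\zeta=\Delta\zeta$ and obeys the following comparison principle. Let $\mathcal O\subset\{|x|\ge a\}$ be closed, and let $b(x)\ge0$ satisfy $(e_1+V)\cdot\nabla b-\Delta b>0$ in $\mathcal O$, uniformly for bounded $x$ and all $t$. \emph{If $|\zeta|\le b$ on $\partial\mathcal O$, then $|\zeta|\le b$ in $\mathcal O$.} Indeed, otherwise $\pm\zeta-b-\epsilon\sqrt{1+t^2}$ would have, for all small $\epsilon$, an interior maximum with $x$ in a fixed compact set, contradicting the equation. The choices $b=Ce^{(x_1\pm x_2)/8}$ give
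\begin{equation}\label{vort}
|\zeta|\lesssim e^{(x_1-|x_2|)/8}.
\end{equation}

\begin{lemma}\label{Len}
For every $\eta>0$ there is $L_0$ such that, if $\rho$ is small enough, then for all $t$
\[
\int_{a<|x|<L}|V|^2\le\eta L\quad(L\ge L_0),\qquad |V(x,t)|^2\le\frac\eta{|x|}\quad(|x|\ge L_0,\ x_1\le|x|/4).
\]
\end{lemma}
\begin{proof}
\emph{Step 1: extension to the plane.} Let $V^c$ and $U^c$ be obtained by multiplying the stream functions of $V$ and $U$, normalized to have zero mean on $\mathcal A$, by $\chi$. Then $U^c$ is a steady solution in $\R^2$ with a smooth force $f_0$ supported in $\overline{\mathcal A}$. Each term of its equation is in $L^q$, and $U^c\in L^{q/(q-1)}$. Hence
\begin{equation}\label{eneq}
\int f_0\cdot U^c=\int|\nabla U^c|^2 .
\end{equation}
Below, $o(1)$ refers to $\rho\to0$. By (R), all $x$-derivatives of $v$ are $o(1)$ for $|x|\ge a$. The gradient of the difference of the two pressures is thus $-\partial_tv+o(1)$. Solving a Neumann problem in $\mathcal A$, we write this difference there as $p_1+\partial_tp_2$, with $p_1,p_2$ and their $x$-derivatives $o(1)$. So $V^c$ is a solution in $\R^2$ with force $f_0+f_1+\partial_tf_2$, where $f_1,f_2$ are supported in $\overline{\mathcal A}$ and are $o(1)$ in the same sense.

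Let $u=V^c-\PP_{\R^2}f_2$. Then $u-V^c=o(1)\jb x^{-2}$, $\curl u=\zeta$ outside $B_{2a}$, and
\[
\partial_tu+(e_1+u)\cdot\nabla u-\Delta u+\nabla\mathsf p=f+\Div G .
\]
Here $f=f_0+f_1-(\partial_1-\Delta)f_2=f_0+o(1)$, and $G=u\otimes u-V^c\otimes V^c=o(1)\jb x^{-2}$. We may take
$\mathsf p=\Delta^{-1}\Div f+\Delta^{-1}\Div\Div(G-u\otimes u)$, with the last term in BMO. Indeed, after mollification in $t$, the remainder in $\nabla\mathsf p$ is bounded and harmonic, hence constant in $x$. Averaging over large discs shows that it is zero, because $u\to0$ at infinity.

\emph{Step 2: an energy inequality.} Let $\vartheta(x)=(1+|x|^2)^{-3/2}$. For bounded $g$,
\begin{equation}\label{CZ}
\inf_{c'\in\R}\|\partial_i\partial_j\Delta^{-1}g-c'\|_{L^2(\vartheta)}\lesssim\|g\|_{L^2(\vartheta)} .
\end{equation}
To see this, subtract from the kernel its value at $x=0$ when $|y|>1$. From $L^2(\jb y\sim2^k)$ to $L^2(\jb x\sim2^l)$, the resulting operator has norm $O(2^{2(l-k)})$ if $l\le k$, and $O(2^{l-k})$ if $l\ge k$. With the weight, both bounds become $O(2^{-|l-k|/2})$, and Schur's test applies.

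Let $K$ be a large absolute constant, chosen in Step 3. Given $t_0$ and $L$, put $t_1=t_0-KL$, $x_0=-KLe_1$, and
\[
u_*=u(x_0,t_1),\qquad\phi=\vartheta\Big(\frac{x-(t-t_0)e_1}{L}\Big),\qquad Y(t)=\int\phi\,|u-u_*|^2 .
\]
Since $(\partial_t+\partial_1)\phi=0$, for any $c'(t)$ we have
\begin{align*}
\tfrac12Y'={}&\tfrac12\int(\Delta\phi+u\cdot\nabla\phi)|u-u_*|^2+\int\big[(\mathsf p-c')I-G\big]:(u-u_*)\otimes\nabla\phi\\
&+\int\phi\,\big[f\cdot(u-u_*)-G:\nabla u-|\nabla u|^2\big].
\end{align*}
For small $\rho$, we have $|u|\le1/K$ outside a disc depending on $K$, and $|u_*|\le1/K$ for large $L$. In the formula for $\mathsf p$ we may replace $u$ by $u-u_*$. Since $\Delta^{-1}\Div f=O(1/\jb x)$, estimate \eqref{CZ} gives $\|\mathsf p-c'\|_{L^2(\phi)}\le CK^{-1}Y^{1/2}+C_K(\log L)^{1/2}$. For large $L$, the first line is thus at most $CY/(KL)+C_KL^{-1}\log L$, with $C$ absolute.

On a fixed disc $B_r\supset\mathcal A$ we have $\phi=\phi(0,t)(1+O(1/L))$. Also $u_*=o(1)+O(1/L)$, and $|\int\phi\, G:\nabla u|\le o(1)(1+\int\phi|\nabla u|^2)$. By \eqref{eneq}, the second line is at most $\int_{|x|>r}|\nabla U^c|^2$, plus a term that tends to $0$ as $\rho\to0$ and $L\to\infty$. So, given $\eta'>0$, we have $Y'\le CY/(KL)+\eta'$ for small $\rho$ and all large $L$. Therefore
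\begin{equation}\label{Gr}
Y(t_0)\le C\big(Y(t_1)+\eta'KL\big),\qquad C\text{ absolute}.
\end{equation}

\emph{Step 3: iteration from infinity.} Define the bounded function
\[
n(L)^2=\sup_t\ \min_{c\in\R^2}\ L^{-2}\int\vartheta(x/L)\,|u(x,t)-c|^2dx ,
\]
and let $c_L(t)$ be the minimizer. By \eqref{vort}, $u$ differs on $B_{KL/2}(x_0)$ from a harmonic field by a quantity $\epsilon_L$ that is exponentially small in $L$. At time $t_1$ we thus have $|u_*-c_{KL}|\lesssim n(KL)+\epsilon_L$, and
\[
|u-u_*|\lesssim n(KL)\frac{|x-x_0|}{KL}+\epsilon_L\qquad\text{in }B_{KL/4}(x_0).
\]
Outside this disc, $\phi\lesssim K^{-3}\vartheta(x/(KL))$. Hence $Y(t_1)\le CL^2(K^{-1}n(KL)^2+\epsilon_L^2)$, with $C$ absolute. For a suitable absolute $K$ and all large $L$, \eqref{Gr} now gives
\[
n(L)^2\le\tfrac12n(KL)^2+C\eta'/L .
\]
As $n$ is bounded, iteration yields $n(L)^2\lesssim\eta'/L$. Next, $|c_L-c_{2L}|\lesssim n(L)+n(2L)$, and $c_L\to0$ as $L\to\infty$. So $|c_L|^2\lesssim\eta'/L$, and the first assertion follows. If $x_1\le|x|/4$, then $\zeta$ is exponentially small on $B_{|x|/4}(x)$ by \eqref{vort}. The second assertion follows from the first and the mean value property.
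\end{proof}

\begin{proposition}\label{Ptrap}
For every $\epsilon>0$, if $\rho$ is small enough, then $|V-U|\le\epsilon/d$ for $|x|\ge a$.
\end{proposition}
\begin{proof}
We use a continuity argument in the downstream direction. Let
\[
m=1/d+R^{-1/2},\qquad M(R)=\|v\|_{m,\{|x|\ge a,\ x_1\le R\}} .
\]
By (R), $M$ is continuous, and $M(R)\le\rho\sqrt R$. We claim that, for small $\eta$, $R\ge R_0(\eta)$ and $\rho\le\rho_0(\eta)$,
\begin{equation}\label{boot}
M(R)\le1\quad\Longrightarrow\quad M(R)\le C\big(\rho+\eta^{1/3}+M(R)^2\big),
\end{equation}
with $C$ independent of $\eta$ and $R$. Given a small $\epsilon$, choose $\eta$ and then $\rho$ so that $M(R_0)<\epsilon$ and \eqref{boot} excludes $M(R)=\epsilon$. Letting $R\to\infty$ then proves the proposition.

To prove \eqref{boot}, let $S=\{4a\le|x|\le4R,\ x_1\le R\}$. At the other points that enter $M(R)$, Lemma \ref{Len} gives $|v|\lesssim(\rho+\sqrt\eta)m$. The field $v$ solves \eqref{Os} with
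\[
F=U\otimes U-V\otimes V=-U\odot v-v\otimes v .
\]
By Lemma \ref{Len}, the integral in \eqref{past} is $O(\tau^{-1/2}\log\tau)$. We estimate $v+\KK(1_SU\odot v)$ at $x\in S$ by means of Lemma \ref{Lrep}; absolute convergence is part of the estimates.

The local terms and the region $|y|<4a$ contribute $O(\rho/d)$. The term $v\otimes v$ on $S$, and $F$ on $\{|y|>4R,\ y_1\le R\}$, are bounded by $CM^2d^{-2}+C(M^2+\eta)/(R+|y|)$. By \eqref{rho} and \eqref{ball}, the function $1/(R+|y|)$ contributes at most $C\sum_r\sqrt r/(R+r)\lesssim R^{-1/2}$, where $r\ge1$ runs over powers of $2$. So these terms contribute $O((M^2+\eta)m)$.

It remains to treat the region $y_1>R$, on which $M(R)$ gives no direct information. Put $x'=(R,x_2)$. In this region $\varrho(\tau,x-y)\gtrsim|x'-y|+\tau+\sqrt\tau$. Its contribution is therefore at most a constant times
\begin{equation}\label{sum}
\sup_{B_1(x')\times\R}|F|+\sum_{r}\ \sup_t\ r^{-2}\int_{B_r(x')\cap\{y_1>R\}}\big(|V|^2+|U|^2\big).
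\end{equation}
The terms with $U$ total $O(R^{-1}\log R)$.

Since $M\le1$, we have $|V|\lesssim R^{-1/2}$ for $R/4\le y_1\le R$. Apply (R) at the scale $\sqrt R$, in the frame moving with the stream. This gives $|\zeta|\lesssim1/R$ on the line $y_1=R/2$. The comparison principle, with $b=C/R+\epsilon'y_1$ and $\epsilon'\to0$, extends this bound to $y_1\ge R/2$.

Let $r_0=R^{3/4}$. By Lemma \ref{Len}, the mean of $|V|^2$ over $B_{r_0}(x')$ is $O(R^{-1/2})$. Also $r_0|\zeta|\lesssim R^{-1/4}$ there, and $|V(x',t)|\lesssim R^{-1/2}$. The interior H\"older estimate for the div-curl system gives
\[
|V(y,t)|\lesssim R^{-1/2}+R^{-1/4}\big(|y-x'|/r_0\big)^{1/2}\qquad\text{in }B_{r_0/2}(x').
\]
Use this for $r\le\eta^{1/3}r_0$. For larger $r$, Lemma \ref{Len} bounds the $V$-part of the summand by $C\eta(R+r)/r^2$. Hence \eqref{sum} is $O(\eta^{1/3}R^{-1/2}+R^{-1}\log R)=O(\eta^{1/3}m)$. Proposition \ref{Pwake} now gives \eqref{boot}.
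\end{proof}

We return to the original variables.

\begin{corollary}\label{Ctrap}
For $\lambda$ near $\lambda_0$ we have $|u_\lambda|\le C_0/d$, with $C_0$ independent of $\lambda$. For every $\epsilon>0$ there is $\rho>0$ such that each entire solution with
\begin{equation}\label{small}
\sup_{\Omega\times\R}|V-u_0|+|\lambda-\lambda_0|\le\rho
\end{equation}
satisfies $|V-u_\lambda|\le\epsilon/d$.
\end{corollary}
\begin{proof}
Both $V(x/\lambda,t/\lambda^2)$ and $u_\lambda(x/\lambda)$ are uniformly close to $U$. Apply Proposition \ref{Ptrap} to each, and recall Lemma \ref{Lu0}.
\end{proof}

\section{The Linearized Problem on the Whole Time Axis}
From now on (H2) is also assumed. The simple eigenvalue $\mu=\mu(\lambda)$ and an eigenfunction $\varphi\in Z_\C^{2,2}$ depend analytically on $\lambda$. Let $\mathcal S$ be the space of forces $\PP\Div G$, normed by the infimum of $\sup d^2|G|$. We claim that, uniformly in $\lambda$,
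\begin{equation}\label{phi}
|\varphi|+|\nabla\varphi|\lesssim\jb x^{-2},\qquad\varphi=\PP\Div G_\varphi\quad\text{with }|G_\varphi|\lesssim\jb x^{-2}.
\end{equation}
The equation $\mu\varphi=\LL\varphi$ provides $G_\varphi$ with $|G_\varphi|\lesssim|\varphi|+|\nabla\varphi|$. By local $W^{2,p}$ estimates for the Stokes system, with some $p>2$, $\nabla\varphi$ is bounded, and $|\nabla\varphi(x)|\lesssim\sup_{B_1(x)}|\varphi|$ for large $|x|$. The field $w=\re(e^{it\operatorname{Im}\mu}\varphi)$ solves $\partial_tw-\LL w=-(\re\mu)w$. Since $\re\mu$ is small and $u_\lambda$ decays, Lemma \ref{Losc} applies and gives \eqref{phi}.

The real and imaginary parts of $\varphi$ are linearly independent. We can therefore choose a complex solenoidal $\psi\in C_0^\infty(\Omega)$, depending analytically on $\lambda$ within a fixed two-dimensional space, such that
\[
z(v):=\int_\Omega v\cdot\psi\qquad\text{satisfies}\qquad z(\re(\xi\varphi))=\xi\quad\text{for all }\xi\in\C .
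\]
For fields $y(x,t)$ and functions $b(t)$ we write
\[
\|y\|_{(\alpha)}=\sup_{\Omega\times\R}\frac{d\,|y|}{(1+|t|+|x|)^\alpha},\qquad|b|_{(\alpha)}=\sup_\R\frac{|b|}{\jb t^\alpha}.
\]
The objective of this section is an estimate for the problem
\begin{equation}\label{lin}
\partial_ty-\LL y=\re(b(t)\varphi)+\PP\Div F,\qquad z(y(t))=0,\qquad \|y\|_{(0)}+|b|_{(0)}+\|dF\|_{(0)}<\infty .
\end{equation}

\begin{lemma}\label{LLiou}
If $\lambda=\lambda_0$ and $F=0$, then \eqref{lin} implies $y=0$.
\end{lemma}
\begin{proof}
Let $g(t)$ be real, with Fourier transform in $C_0^\infty(\R\setminus\{0\})$, and let $w=g*y$. By Lemma \ref{Losc} and \eqref{phi}, $w$ and $\partial_tw$ are $O(\jb x^{-2})$. So they are bounded in $H$, and the equation shows that $w$ is bounded in $Z^{2,2}$.

Let $I-Q$ be the spectral projection of $\LL_0$ for $\pm i\omega_0$. Then $\partial_tQw=\LL_0Qw$, and the Fourier transform of $Qw$ has compact support in $\R\setminus\{0\}$. By (H2) and Proposition \ref{Pknown}(c), $i\sigma-\LL_0$ is invertible on $QH_\C$ for real $\sigma\ne0$. Hence $Qw=0$, and $z(w)=0$ gives $w=0$. As $g$ is arbitrary, $y$ is independent of $t$, and then so is $b$.

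The field $y_1=y+\re(b\varphi/\mu)$ solves $\LL_0y_1=0$ and is $O(1/d)$. Apply (R) at the scale $|x|^{1/2}$ in the moving frame, first to $u_0$ and then to $y_1$. This gives $|\nabla u_0|+|\nabla y_1|\lesssim|x|^{-1/2}/d$ for large $|x|$. Since $\jb x^{-1/2}d^{-2}\in L^q$, Stokes regularity near the boundary yields $u_0\cdot\nabla y_1+y_1\cdot\nabla u_0\in L^q(\Omega)$.

The steady Oseen problem with a force in $L^q$ has a solution in $X_0^{2,q}$, and this is its only solution that tends to $0$ at infinity \cite[Sections VII.6 and VII.7]{GB}. So $y_1\in X_0^{2,q}$, and $y_1=0$ by (H1). Applying $z$ gives $b=0$, hence $y=0$.
\end{proof}

For $\alpha\ge1/2$ the norm $\|\cdot\|_{(\alpha)}$ controls no $L^p$ norm with $p<\infty$. We therefore need a local version of (S).

\begin{lemma}\label{Lcomp}
Let $y\in L^\infty(\R;H_4)$ solve the Stokes problem in $\Omega$ with force $\Div G$, where $G\in L^\infty(\R;L^4)$. Suppose that $|y|+|G|\le\jb x^{1/2}$ for $-2\le t\le0$. Then a H\"older norm of $y$ on $\overline{\Omega_r}\times[-1,0]$ is bounded in terms of $r$ and $\Omega$ only.
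\end{lemma}
\begin{proof}
Take the cut-off $\chi$ with $a\ge3R_*$. Let $Y$ solve the Stokes system in $\R^2\times(-2,0)$ with force $\Div(\chi G)$, its initial value being obtained by multiplying the stream function of $y(-2)$ by $\chi$. The bounds for $\Gamma$ and $\nabla^jE$, $j\ge1$, control a H\"older norm of $Y$ on $B_r\times[-1,0]$. They also control $Y$, $\partial_tY$ and their $x$-derivatives on $B_{2R_*}\times[-2,0]$.

Cut off the stream function of $Y$ to obtain a field $Y'$ that vanishes in $B_{R_*}$ and equals $Y$ outside $B_{2R_*}$. Then $y-Y'\in L^\infty(-2,0;H_4)$ solves the Stokes problem in $\Omega$ with data that are bounded and supported in a fixed disc. Apply (S).
\end{proof}

\begin{proposition}\label{Plin}
Let $0\le\alpha<1$. If $|\lambda-\lambda_0|$ is small enough, then every solution of \eqref{lin} satisfies
\[
\|y\|_{(\alpha)}+|b|_{(\alpha)}\le C_\alpha\|dF\|_{(\alpha)} .
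\]
\end{proposition}
\begin{proof}
Testing \eqref{lin} with $\psi$ bounds $|b(t)|$ by the maximum of $|y|+|F|$ on the support of $\psi$ at time $t$. So it suffices to estimate $y$. For the weights \eqref{m} with $c=0$, Corollary \ref{Cfar} and \eqref{phi} give
\begin{equation}\label{loc}
\|y\|_{m,\Omega}\lesssim\|dF\|_{m,\Omega}+\|y\|_{m,\Omega_r},
\end{equation}
with $r$ and the constant independent of $\ell$ and $\lambda$. All these weights are equivalent, so it is enough to remove the last term for one value of $\ell$ and all $\lambda$ near $\lambda_0$.

If this is impossible, there are $\ell_n\to\infty$, $\lambda_n\to\lambda_0$ and solutions with $\|y_n\|_{m_n,\Omega}=1$ and $\|dF_n\|_{m_n,\Omega}\to0$. By \eqref{loc}, $|y_n|\gtrsim m_n$ at some $(x_n,t_n)\in\Omega_r\times\R$. The fields $\hat y_n(x,t)=y_n(x,t+t_n)/(\ell_n+|t_n|)^\alpha$ satisfy
\[
|\hat y_n|\le\big(1+(|t|+|x|)/\ell_n\big)^\alpha/d,\qquad|\hat y_n(x_n,0)|\gtrsim1 .
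\]
By Lemma \ref{Lcomp}, a subsequence converges locally uniformly in $\overline\Omega\times\R$ to some $y\ne0$ with $|y|\le1/d$. The corresponding functions $\hat b_n$ converge locally weakly-$*$ to a bounded function. This contradicts Lemma \ref{LLiou}.
\end{proof}

\section{Uniqueness of the Bifurcating Solutions}
We shall compare an entire solution with a periodic flow of the same instantaneous amplitude. As in the Lyapunov--Schmidt method, such a flow exists for every small amplitude once we allow a force along the critical mode. Put $\Phi(\theta)=\re(e^{i\theta}\varphi)$. The dependence on $\lambda$ is often omitted, and all estimates are uniform in $\lambda$.

\begin{lemma}\label{Lfam}
Near $(s,\lambda)=(0,\lambda_0)$ there are analytic maps $\beta=\gamma+i\omega\in\C$, $\bar h\in X_0^{2,q}$ and $\tilde h\in\WW\cap C^1(\R;Z^{2,2})$, with $\beta(0,\lambda)=\mu(\lambda)$, such that $h=\bar h+\tilde h$ and $\Pi(s,\theta)=s\Phi+s^2h$ satisfy
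\begin{equation}\label{fam}
\omega\,\partial_\theta\Pi-\LL\Pi-\NN(\Pi)=-\gamma s\Phi .
\end{equation}
Moreover $|h|\lesssim1/d$, and $\tilde h$, $\partial_\theta\tilde h$, $\LL\tilde h$ are bounded in $\mathcal S$.
\end{lemma}
\begin{proof}
With $\beta=\mu+s\beta_1$, it suffices to solve
\begin{equation}\label{h}
(\omega\partial_\theta-\LL)h+\re(\beta_1e^{i\theta}\varphi)=\NN(\Phi+sh),\qquad\int_0^{2\pi}z(h)e^{-i\theta}d\theta=0 .
\end{equation}
We seek $\bar h\in X_0^{2,q}$, and $\tilde h$ with $\partial_\theta^j\tilde h\in\WW$ for $j\le2$. By Proposition \ref{Pknown}(a), the problem is analytic. At $(0,\lambda_0)$ it is affine in $(h,\beta_1)$, and its linear part is an isomorphism. For the mean this is Proposition \ref{Pknown}(b). For the rest, $\omega_0\partial_\theta-\LL_0$ has index $0$ and commutes with $\partial_\theta$. By (H2), its kernel is $\{\re(\xi e^{i\theta}\varphi):\xi\in\C\}$ and complements its range. The implicit function theorem gives $h$ and $\beta_1$.

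The zero-mean part of \eqref{h} is an Oseen system for $\tilde h$ with force $\Div F$, where, by \eqref{phi},
\[
|F|\lesssim\jb x^{-2}+(|u_\lambda|+|s|)\sup_\theta|\tilde h| .
\]
Here $\sup_\theta|\tilde h|\in L^2$, so Lemma \ref{Losc} gives $|\tilde h|\lesssim\jb x^{-2}$. The same bound holds for $\nabla\tilde h$. Near the boundary this follows from $W^{2,p}$ estimates at fixed $\theta$. Far away, apply (R) to $u_\lambda+\Pi$, then to $\Pi/s$, and then to $\tilde h$. Thus $\LL\tilde h$ is bounded in $\mathcal S$. By the equation so is $\partial_\theta\tilde h$, and by integration so is $\tilde h$.

The mean solves $-\LL\bar h=s^2\NN(\bar h)+\overline{\NN(\Phi+s\tilde h)}$. For small $s$, the successive approximations $h_n$ starting from $0$ converge to $\bar h$ in $X^{2,q}$. Corollary \ref{Cfar} gives $\|h_{n+1}\|_{(0)}\lesssim1+s^2\|h_n\|_{(0)}^2$. Hence $\|\bar h\|_{(0)}\lesssim1$.
\end{proof}

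Put $g(s)=s\gamma(s)$. If $s>0$ and $g(s)=0$, then $\Pi$ solves \eqref{per}, and $\Pi(s,\omega t)$ has minimal period $2\pi/\omega$. Under (H3) it then belongs to the Hopf family, by Proposition \ref{Pknown}(d).

The map $se^{i\theta}\mapsto z(\Pi(s,\theta))=se^{i\theta}+s^2z(h(s,\theta))$, $s\ge0$, is a $C^1$ diffeomorphism near $0\in\C$. For an entire solution $V=u_\lambda+v$ satisfying \eqref{small}, we may thus define a $C^1$ function $\xi(t)=r(t)e^{i\theta(t)}$ by
\[
z(v(t))=z\big(\Pi(r(t),\theta(t))\big),\qquad\text{and we set}\quad A=\sup_tr(t)\lesssim\sup|v|\lesssim\rho .
\]
Apply Proposition \ref{Plin}, with $\alpha=0$, to $v-\re(z(v)\varphi)$. Since $\|v\|_{(0)}$ is small by Corollary \ref{Ctrap}, we obtain
\begin{equation}\label{amp0}
\|v\|_{(0)}\lesssim A,\qquad\Big|\frac{d}{dt}z(v)-\mu z(v)\Big|\lesssim A^2,\qquad|\xi'|\lesssim A .
\end{equation}
The following amplitude equation has an error term that vanishes on the periodic solutions just constructed.

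\begin{proposition}\label{Pamp}
Let $0\le\alpha<1$. If $\rho$ is small enough, then for all $t$
\begin{equation}\label{amp}
\big|\xi'(t)-\beta(r(t))\xi(t)\big|\le C_\alpha A\Big(|g(r(t))|+\sup_{t'}\frac{|r(t')-r(t)|}{\jb{t'-t}^\alpha}\Big).
\end{equation}
If $r$ is a constant $s$, then $g(s)=0$ and $v=\Pi(s,\omega(s)t+\theta_0)$ for some $\theta_0$.
\end{proposition}
\begin{proof}
It suffices to consider $t=0$. Let $s=r(0)$, and evaluate $\beta$, $h$, $\Pi$ at this fixed $s$ and at $\theta=\theta(t)$. Set
\[
e=\xi'-\beta\xi,\qquad\delta=|e|+|r-s|+|g(s)|,\qquad y=v-\big(r\Phi+s^2\bar h+sr\tilde h\big).
\]
Where $r>0$ we have $e^{-i\theta}e=r'-\gamma r+ir(\theta'-\omega)$, so that $|r'|+r|\theta'-\omega|\lesssim\delta$. The function $r\tilde h$ is Lipschitz in $\xi$, and $\xi'=0$ almost everywhere on $\{r=0\}$. On that set we read $r'$ and $r\theta'$ as $0$. By \eqref{fam},
\[
\partial_ty-\LL y=-\re(e\varphi)+\NN(v)-\NN(\Pi)-f,
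\]
where
\[
f=(r-s)\re\big((\beta-\mu)e^{i\theta}\varphi\big)+s(r-s)(\omega\partial_\theta-\LL)\tilde h+sr'\tilde h+sr(\theta'-\omega)\partial_\theta\tilde h .
\]
Lemma \ref{Lfam} and \eqref{phi} give $\|f(t)\|_{\mathcal S}\lesssim A\delta(t)$. Since $v-\Pi=y+(r-s)(\Phi+s\tilde h)$, \eqref{amp0} gives
\[
|v\otimes v-\Pi\otimes\Pi|\lesssim A\big(|y|/d+\delta/d^2\big).
\]
Finally, by the definition of $\xi$,
\[
c(t):=z(y)=z\big(r^2\bar h(r)-s^2\bar h(s)\big)+r\,z\big(r\tilde h(r,\theta)-s\tilde h(s,\theta)\big).
\]
As a function of $(r,\theta)$, this has $r$-derivative $O(A)$ and $\theta$-derivative $O(r|r-s|)$. Since $|r\theta'|\lesssim A$, we get $|c|+|c'|\lesssim A\delta$.

Proposition \ref{Plin}, applied to $y-\re(c\varphi)$, gives $\|y\|_{(\alpha)}+|e|_{(\alpha)}\lesssim A(\|y\|_{(\alpha)}+|\delta|_{(\alpha)})$. All these norms are finite. For small $A$ it follows that
\[
\|y\|_{(\alpha)}+|e|_{(\alpha)}\lesssim A\big(|g(s)|+|r-s|_{(\alpha)}\big).
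\]
As $e$ is continuous, this contains \eqref{amp}. If $r\equiv s$, then $|g(s)|\le|e(0)|\lesssim A|g(s)|$. So $g(s)=0$, and $y$ and $e$ vanish.
\end{proof}

Let $I$ be the closure of the range of $r$. Denote by $\mathsf J$ its length, by $\mathsf D$ the Lipschitz constant of $r$, and put $\mathsf G=\max_I|g|$.

\begin{lemma}\label{Lcross}
Given $N\ge1$ and $C_1$, let $\rho$ be small enough, and suppose that
\begin{equation}\label{J}
A^N\mathsf J\le C_1(\mathsf D+\mathsf G).
\end{equation}
Then $|r'-g(r)|\le\mathsf G/4$ wherever $r>0$. If $r$ is not constant, there is an interior point $r_*$ of $I$, with $g(r_*)\ne0$, which $r$ attains exactly once. At that time $r'$ has the sign of $g(r_*)$.
\end{lemma}
\begin{proof}
Take $\alpha=1-1/(2N)$. The supremum in \eqref{amp} is at most $\mathsf D^\alpha\mathsf J^{1-\alpha}\lesssim A^{-1/2}(\mathsf D+\mathsf G)$. Hence $|r'-g(r)|\lesssim A^{1/2}(\mathsf D+\mathsf G)$. For small $A$ this gives $\mathsf D\le2\mathsf G$, and then the first assertion. If $r$ is not constant, then $\mathsf G>0$. Choose an interior $r_*$ with $|g(r_*)|>\mathsf G/2$. Whenever $r=r_*$, the derivative $r'$ has the sign of $g(r_*)$, so this happens only once.
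\end{proof}

We can now prove the main results. The first one removes (H4) from \cite[Theorem 5.1]{G}.

\begin{theorem}\label{T1}
Suppose that (H1) and (H2) hold, and let $N\ge1$. There is $\rho>0$ with the following property. Let $V\ne u_\lambda$ be a solution of \eqref{NS} with any period $T>0$, and assume one of these conditions:
\begin{itemize}
\item[(i)] $V=u_\lambda+\bar v(x)+w(x,2\pi t/T)$, where $\bar v\in X_0^{2,q}$, $w\in\WW$, and
\[
\|\bar v\|_{X^{2,q}}+\|w\|_\WW+|\lambda-\lambda_0|\le\rho\,;
\]
\item[(ii)] $V$ is an entire solution satisfying \eqref{small}, and $T\,(\sup|V-u_\lambda|)^N\le1$.
\end{itemize}
Then the following properties hold.
\begin{itemize}
\item[(a)] {\rm Period.} $V$ is not steady, and its minimal period is $2\pi/\omega_0+O(\sup|V-u_\lambda|+|\lambda-\lambda_0|)$.
\item[(b)] {\rm Uniqueness.} If also (H3) holds, then $V$ belongs to the Hopf family, up to a time shift.
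\end{itemize}
\end{theorem}
\begin{proof}
Since $r$ is $T$-periodic, $\mathsf J\le T\mathsf D$. In case (ii) this gives \eqref{J}.

In case (i), let $v=V-u_\lambda$. The embedding $\WW\subset C(\R;W^{1,2})$ shows that $v$ and $v\otimes v$ are $O(\rho)$ in $L^\infty(\R;L^6)$, independently of $T$. By (S), $v$ is $O(\rho)$ in a H\"older norm on $\overline\Omega\times\R$. Its orbit is compact in $L^6$, so $v\to0$ at infinity uniformly in $t$. Thus $V$ is an entire solution, and \eqref{small} holds with $C\rho$ in place of $\rho$. By \eqref{amp0}, $|\frac d{dt}z(v)|\gtrsim A$ on an interval of fixed length around a maximum point of $r$. If $T\ge1$, it follows that
\[
A^2\lesssim\int_0^T\Big|\frac d{dt}z(v)\Big|^2dt=\frac{2\pi}T\int_0^{2\pi}|z(\partial_\theta w)|^2d\theta\lesssim\frac1T .
\]
So $A^2T\lesssim1$ for every $T$, and \eqref{J} holds with $N=2$.

In both cases Lemma \ref{Lcross} applies. A periodic function attains no value exactly once, so $r$ is a constant $s$. By Proposition \ref{Pamp}, $v=\Pi(s,\omega(s,\lambda)t+\theta_0)$ with $g(s)=0$, and $s>0$ because $v\ne0$. Both assertions follow.
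\end{proof}

\begin{remark}
By (a), (H4) is true when frequencies are computed from minimal periods. This proviso is necessary. A member of the Hopf family, traversed $k$ times, solves \eqref{per} with frequency $\omega(\varepsilon)/k$ and has norm $O(k|\varepsilon|)$.
\end{remark}

\begin{theorem}\label{T2}
Suppose that (H1)--(H3) hold and that $\lambda(\varepsilon)\not\equiv\lambda_0$ along the Hopf family. There is $\rho>0$ such that every entire solution of \eqref{NS} with
\[
\sup_{\Omega\times\R}|V-u_0|+|\lambda-\lambda_0|\le\rho
\]
is of one of the following types.
\begin{itemize}
\item[(a)] {\rm Steady.} $V=u_\lambda$.
\item[(b)] {\rm Periodic.} Up to a time shift, $V$ is a non-steady member of the Hopf family.
\item[(c)] {\rm Connecting.} At one end of the time axis $V(t)$ tends to $u_\lambda$, and at the other it approaches the orbit of a solution of type (b), uniformly in $\Omega$. The steady end is $t=-\infty$ if $\re\mu(\lambda)>0$, and $t=+\infty$ if $\re\mu(\lambda)<0$.
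\end{itemize}
In particular, every such solution that is periodic with any period, or almost periodic, is of type (a) or (b).
\end{theorem}
\begin{proof}
Since $\gamma(0,\lambda)=\re\mu(\lambda)$, (H3) and the implicit function theorem give
\[
\gamma(s,\lambda)=(\lambda-\Lambda(s))\,\gamma_1(s,\lambda),
\]
with $\Lambda$ and $\gamma_1$ analytic, $\Lambda(0)=\lambda_0$, and $\gamma_1\ne0$. If $\Lambda$ were constant, the Hopf family would contain arbitrarily small nontrivial solutions with $\lambda=\lambda_0$. By analyticity $\lambda(\varepsilon)$ would then be constant. So $\Lambda(s)=\lambda_0+c_Ns^N+\dots$ for some $N\ge1$ and $c_N\ne0$. In particular, $g$ has at most one small positive zero.

On $[A-\mathsf J/2,A]\subset I\cap[A/2,A]$, the function $\Lambda$ varies by at least a constant times $A^{N-1}\mathsf J$. Hence $\mathsf G\gtrsim A^N\mathsf J$, and Lemma \ref{Lcross} applies to every solution under consideration. If $r$ is constant, Proposition \ref{Pamp} gives (a) or (b). Assume from now on that it is not.

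By (S) and the bound $|v|\lesssim1/d$, every sequence of time translates of $V$ has a subsequence that converges uniformly in $x$ and locally uniformly in $t$. The limit is again a solution under consideration. The functions $\xi$ converge in $C^1_{\rm loc}$, as one sees by testing the equation with $\psi$.

We show that $r$ has a limit as $t\to+\infty$. Otherwise $I_+=[\liminf r,\limsup r]$ has an interior point $r_1$ with $|g(r_1)|>\frac12\max_{I_+}|g|$. Since $r$ passes this level in both directions, there are $t_n\to\infty$ with $r(t_n)=r_1$ and $r'(t_n)g(r_1)\le0$. A limit of the translates by $t_n$ has its amplitude in $I_+$ and violates the inequality of Lemma \ref{Lcross}. So $r$ has a limit $r_+$ at $+\infty$, and likewise a limit $r_-$ at $-\infty$.

All limits of translates at $\pm\infty$ have constant amplitude $r_\pm$. By Proposition \ref{Pamp}, $g(r_\pm)=0$, and $v(t)$ approaches $\{\Pi(r_\pm,\theta):\theta\in\R\}$. The level $r_*$ of Lemma \ref{Lcross} is crossed exactly once and is not a zero of $g$, so it lies strictly between $r_-$ and $r_+$. One of these is therefore $0$, and the other is the positive zero of $g$. Between them $g$ has the sign of $\gamma(0,\lambda)=\re\mu(\lambda)$, which determines the direction of the crossing. This proves (c).
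\end{proof}

\begin{remark}\label{Rvert}
The case $\lambda(\varepsilon)\equiv\lambda_0$, which is also set aside in \cite[Theorem 4.1(c)]{G}, is covered by Theorem \ref{T1} but not by Theorem \ref{T2}. In that case we have not excluded periodic solutions that are small only in the maximum norm and whose periods grow faster than every inverse power of their amplitude.
\end{remark}

\begin{remark}
Under (H1), a nonzero imaginary eigenvalue is necessary for any bifurcation. If $\LL_0$ has none, Section 5 holds with $\varphi$, $b$ and $z$ omitted, and gives $\|v\|_{(0)}\lesssim\|v\|_{(0)}^2$. By Corollary \ref{Ctrap}, $u_\lambda$ is then the only entire solution satisfying \eqref{small} with $\rho$ small.
\end{remark}

\end{document}
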